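\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,text={6.1in,8.6in},centering]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\DeclareMathOperator{\IFS}{IFS}
\DeclareMathOperator{\Fix}{Fix}
\newcommand{\id}{\mathrm{id}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{S}^1}

\begin{document}
\title[Minimality of IFS close to rotations]{A short proof of the minimality
criterion for iterated function systems close to rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barrientos and Raibekas proved that $ss$-intervals are the only obstruction to
minimality for the semigroups associated with certain pairs of circle
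diffeomorphisms $C^{1+\mathrm{bv}}$-close to rotations. We derive their theorem,
including the density of hyperbolic periodic points, from one telescoping
inequality for a single map. The argument raises the admissible distance to the
rotations from $0.38$ to the optimal value $\log 4$, and also gives their Denjoy
type theorem.
\end{abstract}

\maketitle

\section{Introduction}

For an orientation-preserving $C^1$-diffeomorphism $f$ of $\T=\R/\mathbb{Z}$, let
$V(f)$ be the total variation of $\log Df$ over the circle. This number vanishes
exactly for the rotations, and $f$ is called \emph{$\varepsilon$-close to the
rotations in the $C^{1+\mathrm{bv}}$-topology} when $V(f)\leq\varepsilon$. By
Denjoy's theorem~\cite{De}, a diffeomorphism with $V(f)<\infty$ has no minimal
Cantor set. Duminy obtained the same conclusion for groups whose generators have
small variation, one of them having finitely many periodic points. His argument
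was published by Navas \cite{Na04}, \cite[\S3.3]{Na11}. Barrientos and
Raibekas~\cite{BR} carried these ideas over to semigroups, and our purpose is to
give a short proof of their main theorem.

We recall the terminology. The \emph{iterated function system}
$\IFS(\phi_0,\phi_1)$ is the semigroup generated by $\phi_0$ and $\phi_1$. A set is
\emph{invariant} if both generators map it into itself. A non-empty closed
invariant set is \emph{minimal} if each of its points has an orbit dense in it. A
\emph{hyperbolic attracting} (resp.\ \emph{repelling}) \emph{periodic point} is a
point $x$ with $h(x)=x$ and $Dh(x)<1$ (resp.\ $Dh(x)>1$) for some $h$ in the
semigroup.

Suppose that $f_0$ and $f_1$ have periodic points. All the periodic points of $f_i$
have the same least period $n_i$, and they lift to the fixed points of a unique lift
$g_i\colon\R\to\R$ of $f_i^{n_i}$. An \emph{$ss$-interval} for
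$\IFS(f_0^{n_0},f_1^{n_1})$ is an interval $[a,b]$ with $a<b$, or its projection to
the circle, such that up to exchanging the two indices
\begin{gather}
g_0(a)=a,\quad g_0<\id \text{ on } (a,b],\qquad
g_1(b)=b,\quad g_1>\id \text{ on } [a,b), \label{e:ss}\\
[a,b]\subset g_0([a,b])\cup g_1([a,b]). \label{e:cover}
\end{gather}
This is \cite[Definition~2.1]{BR}.

\begin{mainthm}[Minimality criterion]\label{thmA}
Let $f_0,f_1$ be orientation-preserving $C^1$-diffeomorphisms of the circle with
$V(f_0),V(f_1)\leq\log4$. Assume that they have periodic points, of periods $n_0$
and $n_1$, and that no point is periodic for both. Then the following are
equivalent:
\begin{enumerate}
\item[(i)] $\T$ is minimal for $\IFS(f_0^{n_0},f_1^{n_1})$;
\item[(ii)] $\T$ is minimal for $\IFS(f_0^{-n_0},f_1^{-n_1})$;
\item[(iii)] $\IFS(f_0^{n_0},f_1^{n_1})$ has no $ss$-interval.
\end{enumerate}
If they hold, the hyperbolic attracting periodic points of
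$\IFS(f_0^{n_0},f_1^{n_1})$ are dense in $\T$, and so are the hyperbolic repelling
ones.
\end{mainthm}

This is \cite[Theorem~A]{BR}, with $\log4=1.38\ldots$ in place of a constant
slightly above $0.38$. The periodic points of the generators may be degenerate and
infinite in number. No larger constant is possible (Remark~\ref{r:sharp}). The
distortion constant displayed in \cite[\S2]{BR} is the oscillation of $\log Df$,
but it has to be read as the total variation: this is what the proofs there use,
and with the oscillation the statement is false (Remark~\ref{r:osc}).

The proof in~\cite{BR}, the only one we know of, orders a cycle of attracting fixed
points, builds by induction along the cycle a return map with infinitely many
branches, and shows that an iterate of this map expands. Further lemmas bring
orbits into its domain and compare the system with its inverse. Later results in
this direction have different hypotheses and conclusions. Kleptsyn, Kudryashov and
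Okunev~\cite{KKO} show that a \emph{generic} system either has an invariant finite
union of arcs or is minimal in both time directions. He, Jiao and
Xu~\cite[Theorem~1.12]{HJX} show that a $C^{1+\alpha}$ semigroup without finite
orbits has as many minimal sets as its inverse.

Here no return map is constructed. We measure the gaps of a closed invariant set in
the coordinate $\log(x-a)$, where $a$ is the fixed point that attracts them. In this
coordinate the largest gap shrinks by a definite factor from each basin to the
next. On the real line the invariant set is periodic, so it can have no gaps. The
inequality responsible for the shrinking also produces the hyperbolic periodic
points.

Several ingredients are borrowed. Summing distortion over disjoint arcs goes back
to Denjoy. Pulling a gap away from a fixed point, and comparing it with the
displacement $|g(x)-x|$, is Duminy's idea as explained by Navas. Our sequence of
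attractors is an unrolled version of the cycles of~\cite{BR}, and periodic orbits
are closed up as in \cite[Lemma~2.5]{BR}. What we add is the form of
Lemma~\ref{l:key}, which allows the basins to be treated one at a time, and the
resulting argument by decay of gaps. No result of these papers is used in the
proofs.

A few more lines give \cite[Theorem~C]{BR}, where the constant was $0.30$.

\begin{mainthm}[No invariant Cantor sets]\label{thmB}
In the setting of Theorem~\ref{thmA}, assume that
$V(f_0),V(f_1)\leq2\log\frac{1+\sqrt5}{2}=0.96\ldots$ If $\T$ is not minimal for
$\IFS(f_0^{n_0},f_1^{n_1})$, then the minimal sets of this system are exactly its
$ss$-intervals. In all cases, $\IFS(f_0,f_1)$ has no invariant Cantor set.
\end{mainthm}

Shinohara~\cite{Sh} showed that $C^1$-closeness to the identity is not enough for
the minimality of an $ss$-interval. We do not revisit the spectral decomposition
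\cite[Theorem~B]{BR}.

Section~\ref{s:estimate} contains the estimates for one map.
Theorem~\ref{thmA} is proved in Section~\ref{s:proof}, and Theorem~\ref{thmB} in
Section~\ref{s:denjoy}.

\medskip
\noindent\textbf{Notation:} The maps $f_0,f_1$ are always as in
Theorem~\ref{thmA}, and $g_0,g_1$ are the lifts chosen above. We fix $C\in(1,2]$
with $V(f_0),V(f_1)\leq2\log C$. For Theorem~\ref{thmA} one takes $C=2$. These
hypotheses are preserved when both maps are inverted, and when both are conjugated
by the reflection $x\mapsto-x$.

\section{An estimate of Duminy type}\label{s:estimate}

In this section $g$ is either of the maps $g_i$, and $f=f_i$, $n=n_i$.

\begin{lemma}\label{l:dist}
Let $B$ be a component of $\R\setminus\Fix(g)$, and let $[z_j,y_j]$ be finitely many
subintervals of $\overline B$ with disjoint interiors. Then
\[
C^{-1}\leq\prod_j\frac{Dg(y_j)}{Dg(z_j)}\leq C.
\]
Moreover, $\min Dg>1/C$.
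\end{lemma}

\begin{proof}
On the circle, $B,f(B),\dots,f^{n-1}(B)$ are components of the set of non-periodic
points of $f$. Their left endpoints are distinct, so they are disjoint. By the chain
rule, the logarithm $S$ of the product is the sum of the increments of $\log Df$
along the non-overlapping arcs $f^k([z_j,y_j])$, $0\leq k<n$. The increments along
the complementary arcs add up to $-S$. Hence $2|S|\leq V(f)\leq2\log C$.

If $Dg(y)<1$, then $y$ is either not fixed or an isolated fixed point, so it lies in
some $\overline B$. The mean of $Dg$ over $B$ is $1$, so $Dg(z)>1$ for some $z\in B$.
Thus $Dg(y)\geq Dg(z)/C>1/C$. The minimum of $Dg$ is attained, by periodicity.
\end{proof}

Consequently the constant
\begin{equation}\label{e:theta}
\theta=C\Big(1-\min_{i,\,x}Dg_i(x)\Big)
\qquad\text{satisfies}\qquad \theta<C-1\leq1 .
\end{equation}

\begin{lemma}[Main inequality]\label{l:key}
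Suppose that $a<y$, $g(a)=a$ and $g<\id$ on $(a,y]$. Then for every $m\geq1$,
\[
Dg^m(y)\leq\theta\,\frac{g^m(y)-a}{y-g(y)}.
\]
\end{lemma}

\begin{proof}
Put $y_j=g^j(y)$. By the mean value theorem there are $z_j\in(y_{j+1},y_j)$ for
$0\leq j\leq m-2$, and $z_{m-1}\in(a,y_{m-1})$, such that
\[
Dg(z_j)=\frac{y_{j+1}-y_{j+2}}{y_j-y_{j+1}},\qquad
Dg(z_{m-1})=\frac{y_m-a}{y_{m-1}-a}.
\]
Lemma~\ref{l:dist} applies to the intervals $[z_j,y_j]$, and the product of these
slopes telescopes:
\[
Dg^m(y)\leq C\prod_{j=0}^{m-1}Dg(z_j)
=C\,\frac{y_{m-1}-y_m}{y_0-y_1}\cdot\frac{y_m-a}{y_{m-1}-a}
=C\big(1-Dg(z_{m-1})\big)\frac{y_m-a}{y_0-y_1}.\qedhere
\]
\end{proof}

Given a closed set $K\subset\R$ and $a<b$, we measure the gaps of $K$ in $(a,b)$ by
\[
\gamma(a,b)=\sup\Big\{\int_J\frac{dx}{x-a}\ :\
J\subset(a,b)\setminus K\text{ a compact interval}\Big\},
\]
with $\sup\emptyset=0$. This quantity is non-decreasing in $b$.

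\begin{lemma}\label{l:gap}
Suppose that $g(K)\subset K$, $b\in K$, $g(a)=a$ and $g<\id$ on $(a,b]$. Then
\[
\gamma(a,b)\leq\log C\qquad\text{and}\qquad
\gamma(a,b)\leq\theta\,\gamma\big(b,g^{-1}(b)\big).
\]
\end{lemma}

\begin{proof}
Let $J\subset(a,b)\setminus K$ be a compact interval. The points $g^m(b)$ belong to
$K$ and decrease to $a$, so $J\subset(g^m(b),g^{m-1}(b))$ for some $m\geq1$. Since
$Dg>1/C$, we have $g^{m-1}(b)-a\leq C(g^m(b)-a)$, which gives the first bound.

The interval $J'=g^{-m}(J)$ lies in $(b,g^{-1}(b))$ and misses $K$. Every
$y\in(b,g^{-1}(b))$ satisfies $g(y)<b<y$. Hence Lemma~\ref{l:key} applies on $J'$,
and
\[
\int_J\frac{dx}{x-a}=\int_{J'}\frac{Dg^m(y)}{g^m(y)-a}\,dy
\leq\theta\int_{J'}\frac{dy}{y-g(y)}\leq\theta\int_{J'}\frac{dy}{y-b}.\qedhere
\]
\end{proof}

\section{Successive attractors and proof of Theorem~\ref{thmA}}\label{s:proof}

\subsection{Successive attractors.}
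We iterate one generator to the limit, then the other, and so on. If the motion
ever reverses direction we find an $ss$-interval. If it does not, the gaps decay.

\begin{prop}\label{p:main}
Let $K\subset\R$ be a non-empty closed set with $K+1=K$ and
$g_0(K)\cup g_1(K)\subset K$. Then $K=\R$, or $K$ contains the endpoints of an
$ss$-interval.
\end{prop}

\begin{proof}
Write $g_k$ for $g_{k\bmod2}$. Each orbit of $g_k$ converges monotonically to a fixed
point. So we can choose $p_0\in K\cap\Fix(g_1)$ and define
\[
p_{k+1}=\lim_{m\to\infty}g_k^m(p_k)\in K,\qquad k\geq0.
\]
The point $p_k$ is fixed by $g_{k+1}$, hence not by $g_k$, and so $p_{k+1}\neq p_k$.
After a reflection we may assume that $p_1<p_0$. Whenever $p_{k+1}<p_k$ we have
$g_k<\id$ on $(p_{k+1},p_k]$.

\emph{Suppose that the sequence is not decreasing.} Take $k$ with $p_{k+1}<p_k$ and
$p_{k+1}<p_{k+2}$, and put $[a,b]=[p_{k+1},p_{k+2}]$. As $g_{k+1}$ fixes $p_k$, we have
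$b\leq p_k$. Thus \eqref{e:ss} holds for the pair $(g_k,g_{k+1})$. The two images of
$[a,b]$ are subintervals of it containing $a$ and $b$ respectively, and each has more
than half of its length because $Dg_i>1/2$. This gives~\eqref{e:cover}, so $[a,b]$ is
an $ss$-interval.

\emph{Suppose that the sequence is decreasing.} A finite limit would be a common
fixed point, so $p_k\to-\infty$. For $k\geq1$ the map $g_k$ fixes $p_{k-1}$, whence
$g_k^{-1}(p_k)<p_{k-1}$. By Lemma~\ref{l:gap},
\[
\gamma(p_{k+1},p_k)\leq\theta\,\gamma(p_k,p_{k-1})\leq\dots\leq
\theta^k\gamma(p_1,p_0)\leq\theta^k\log C.
\]
Also $p_k-p_{k+1}<1$, since $g_k$ fixes $p_{k+1}+1$. Therefore every compact interval
in $(p_{k+1},p_k)\setminus K$ has length at most $\theta^k\log C$. Now let $J$ be any
compact interval disjoint from $K$. Its integer translates also miss $K$, so they
lie in intervals $(p_{k+1},p_k)$ with $k$ as large as we wish. Since $\theta<1$, the
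length of $J$ is zero. As $K$ is closed, $K=\R$.
\end{proof}

\subsection{Proof of Theorem~\ref{thmA}.}

\subsubsection{The three conditions.}
Proposition~\ref{p:main}, applied to the lift of the closure of an orbit, shows that
(iii) implies (i).

An $ss$-interval $[a,b]$ has $b<a+1$ by~\eqref{e:ss}, so it projects to a proper
closed arc. This arc is invariant under $f_0^{n_0},f_1^{n_1}$, and its complement is
invariant under their inverses. Neither set is dense, so each of (i) and (ii)
implies (iii).

In particular (ii) implies (i). The same implication for the pair
$f_0^{-1},f_1^{-1}$ says that (i) implies (ii).

\subsubsection{Hyperbolic periodic points.}
Assume (i) and (ii). Since there are no common fixed points, any open interval
contains a non-degenerate compact interval $I$ on which some $g\in\{g_0,g_1\}$ has
no fixed point. After a reflection, $g<\id$ on $I$. Let $a$ be the nearest fixed point
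of $g$ to the left of $I$. Then $g^m\to a$ uniformly on $I$, and so $Dg^m\to0$
uniformly on $I$ by Lemma~\ref{l:key}.

By (i), some element of $\IFS(f_0^{n_0},f_1^{n_1})$ has a lift $h$ that sends $a$ to the
interior of $I$. For large $m$, the map $h\circ g^m$ sends $I$ into itself with
derivative less than $1$. Its fixed point in $I$ projects to a hyperbolic attracting
periodic point. By (ii) the same argument applies to the inverse system, whose
attracting periodic points are repelling for the original one. The proof of
Theorem~\ref{thmA} is complete. \qed

\subsection{On the hypotheses.}
The next two remarks are not used in any proof.

\begin{rem}\label{r:sharp}
The constant $\log4$ is optimal. Given $\varepsilon>\log4$, choose $0<\lambda<1/2$ and
$\mu>1$ with $2\log(\mu/\lambda)\leq\varepsilon$. Let $f_0$ be a circle diffeomorphism
with an odd lift that fixes $0$ and $1/2$, and whose derivative equals $\lambda$ on a
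short interval $[0,\delta]$ and increases from $\lambda$ to $\mu$ on $[\delta,1/2]$. Put
$f_1(x)=f_0(x-\delta)+\delta$. Then $V(f_i)\leq\varepsilon$. The fixed points are the
attractors $0,\delta$ and the repellers $1/2,1/2+\delta$, so $[0,\delta]$ is the only arc
satisfying~\eqref{e:ss}. It is invariant, but it violates~\eqref{e:cover}. Thus (iii)
holds and (i) fails. We do not know the optimal constant if~\eqref{e:cover} is
dropped from the definition.
\end{rem}

\begin{rem}\label{r:osc}
No bound on the oscillation of $\log Df_i$ can replace the bound on the variation.
Identify $\T$ with the projective line, and consider the flows $P_s(t)=t+4s$ and
$Q_s(t)=t/(1-4st)$. Both move points in the positive direction, and their only fixed
points are $\infty$ and $0$ respectively. For integers $k\geq1$, the map $P_k$ sends
$\{|t|\leq1/2\}$ into $\{|t|\geq2\}$, and $Q_k$ sends the second set into the first.
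So the orbit of $0$ under $\IFS(P_1,Q_1)$ is not dense. Lift the flows to $\R$ and set
\[
f_0(x)=\tfrac1n\big(\widetilde P_{1/n}(nx)+1\big),\qquad
f_1(x)=\tfrac1n\big(\widetilde Q_{1/n}(nx)+1\big)\pmod 1 .
\]
These maps have periodic points of period $n$, none in common, and $Df_i\to1$
uniformly as $n\to\infty$. There is no $ss$-interval, since $g_0,g_1\geq\id$. But
$x\mapsto nx$ semiconjugates $(f_0^n,f_1^n)$ to $(P_1,Q_1)$, so (i) fails.
\end{rem}

\section{Invariant Cantor sets and proof of Theorem~\ref{thmB}}\label{s:denjoy}

We now take $C=\frac{1+\sqrt5}2$, so that $C\theta<C(C-1)=1$ by~\eqref{e:theta}. The
following is a version of Duminy's lemma; compare
\cite[Theorem~2.2 and Proposition~4.4]{BR}.

\begin{lemma}\label{l:duminy}
Every $ss$-interval is minimal for $\IFS(g_0,g_1)$.
\end{lemma}

\begin{proof}
Let $[a,b]$ satisfy \eqref{e:ss} and~\eqref{e:cover}, and let $K\subset[a,b]$ be
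non-empty, closed and invariant. Iterating $g_0$ shows that $a\in K$, and so
$c=g_1(a)\in K\cap(a,b)$. By~\eqref{e:cover}, $g_0^{-1}(c)\leq b$. Hence
Lemma~\ref{l:gap} shows that $\gamma(a,c)$ is finite and at most
$\theta\,\gamma(c,b)$.

The points $g_1^m(a)\in K$ increase to $b$. So every compact interval in
$(c,b)\setminus K$ has the form $g_1^m(J)$ with $m\geq1$ and
$J\subset(a,c)\setminus K$. For $x\in J$, choose $z\in(a,x)$ with
$g_1^m(x)-g_1^m(a)=Dg_1^m(z)(x-a)$. The intervals $g_1^j([z,x])$ are disjoint and lie
in $(a,b)$, so Lemma~\ref{l:dist} gives
\[
Dg_1^m(x)\leq C\,Dg_1^m(z)\leq C\,\frac{g_1^m(x)-c}{x-a}.
\]
Dividing by $g_1^m(x)-c$ and integrating over $J$, we get
$\gamma(c,b)\leq C\gamma(a,c)$. As $C\theta<1$, both numbers vanish, and $K=[a,b]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
By Proposition~\ref{p:main} and Lemma~\ref{l:duminy}, a non-empty closed set
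invariant for $\IFS(f_0^{n_0},f_1^{n_1})$ is the whole circle or contains an
$ss$-interval, and each $ss$-interval is minimal. This proves the first assertion. A
non-empty closed set invariant under $f_0$ and $f_1$ is invariant under their powers.
It therefore has interior points and is not a Cantor set.
\end{proof}

\end{document}
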